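\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bc}{\mathbf c}
\newcommand{\sv}{\mathsf v}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}

\title{K\"ahler Potentials of Bow Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the hyperk\"ahler metrics on bow varieties of affine type $A$, with any number of edges, any ranks, and any positions of the NUTs, are given by the generalised Legendre transform. We then carry out the transform and obtain the K\"ahler potential in closed form, also at points with singular spectral curves.
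\end{abstract}

\maketitle

Bielawski, Borchard, and Cherkis \cite{BBC} used the generalised Legendre transform of Lindstr\"om and Ro\v cek \cite{LR} to describe the K\"ahler potential of bow varieties with one edge and constant rank, at points with generic spectral data. Here we treat arbitrary bows of affine type $A$ \cite{Che,NT}. These are the bows which describe unitary instantons of any magnetic charge on multi-Taub-NUT spaces, their noncommutative deformations, calorons, singular monopoles, and Coulomb branches of affine type $A$ quiver gauge theories. Besides \cite{BBC}, the transform has been found for $SU(2)$-monopoles \cite{IR,Hou}, for $D_k$ gravitational instantons \cite{CK,CH}, and for $SU(N)$-monopoles \cite{B2}.

When the rank changes across an edge, the spectral curves contain fixed lines, usually with multiplicities, so they are never generic. We determine these lines (Proposition~\ref{factor}) and prove that the remaining curves are smooth and transverse on an open dense set (Proposition~\ref{generic}). Theorem~\ref{main} gives the function whose Legendre transform is the K\"ahler potential. It also shows that the transform is nondegenerate, which is not automatic \cite[Section~5]{B2}. Theorem~\ref{closed} evaluates the potential in two ways, neither of which involves periods or constraints. For the spaces of \cite{BBC}, in a suitable complex structure, it follows that the potential extends smoothly to the whole manifold.

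\section{Spectral curves, bows, and Nahm complexes}

Let $(\zeta,\eta)$ be the usual coordinates on $T\mathbb P^1$ and let $\sigma(\zeta,\eta)=(-1/\bar\zeta,-\bar\eta/\bar\zeta^2)$. For a matrix-valued function or form $\phi$, we write $\phi^\dagger$ for the Hermitian conjugate of $\sigma^*\phi$. A spectral curve $S$ of degree $k$ is given by
\[
P(\zeta,\eta)=\eta^k+\sum_{l=1}^k\sum_{d=0}^{2l}w_{ld}\,\zeta^d\eta^{k-l}=0,
\]
and it is real if it is $\sigma$-invariant. Real curves of degree $1$ are the graphs of \emph{real quadratics} $b_0+b_1\zeta-\bar b_0\zeta^2$, $b_1\in\R$. We write $\Res_0$ and $\Res_\infty$ for the sums of residues over $\zeta=0$ and $\zeta=\infty$.

We shall use the following facts about a smooth $S$ \cite{AHH,B2}. It is connected, and the cocycles $\eta^l\zeta^{-d}$, $0<l<k$, $0<d<2l$, form a basis of $H^1(S,\mathcal O)$. A variation $\delta$ of $P$ defines a differential
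\[
\varphi_\delta=\delta\eta\,\frac{d\zeta}{\zeta^2}=-\frac{\delta P}{\partial_\eta P}\frac{d\zeta}{\zeta^2}
\]
with poles only over $0$ and $\infty$. Variations of the \emph{middle} coefficients $w_{ld}$, $2\le d\le 2l-2$, give precisely the holomorphic differentials. If $S$ and $\delta$ are real, then $\varphi_\delta^\dagger=-\varphi_\delta$.

\subsection{Bow varieties}
We unroll the bow onto $\R$. Fix a period $L$, an increasing sequence of $\lambda$-points $\mu_i$ with $\mu_{i+r}=\mu_i+L$, and an increasing sequence of edge points $p_e$ with $p_{e+n}=p_e+L$. Here $r\ge1$, $n\ge0$, all these \emph{marked points} are distinct, and $p_1,\dots,p_n\in(\mu_1,\mu_{r+1})$. We call $(\mu_i,\mu_{i+1})$ the $i$-th \emph{segment} and denote its length by $\ell_i$. An \emph{interval} is a component of the complement of the marked points. Let $k(t)$ be a periodic rank function, constant on intervals, and put $m_e=k(p_e+)-k(p_e-)$.

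The parameters are real quadratics $c$ and $c_e$ with $c_{e+n}=c_e+c$. The $c_e$ are the positions of the NUTs and $c$ is the noncommutativity parameter. We write $\bc=(c_1,\dots,c_n,c)$. If $r=1$ we assume that $c\not\equiv0$, which excludes only commutative $U(1)$-instantons.

Given $\mathfrak u(k(t))$-valued functions $T_0,\dots,T_3$, put $X=\ii T_1$, $\beta=T_2+\ii T_3$, and
\[
\alpha(\zeta)=T_0+X-\beta^*\zeta,\qquad \beta(\zeta)=\beta+2X\zeta-\beta^*\zeta^2 .
\]
A bow solution satisfies Nahm's equations $\dot\beta(\zeta)=[\beta(\zeta),\alpha(\zeta)]$ on each interval, with the following conditions at marked points, where $\pm$ refers to the two sides.
\begin{enumerate}
\item[(a)] At $p_e$, we have $\beta_-(\zeta)=c_e(\zeta)+B(\zeta)A(\zeta)$ and $\beta_+(\zeta)=c_e(\zeta)+A(\zeta)B(\zeta)$, where $A(\zeta)=A+B^*\zeta$ and $B(\zeta)=B-A^*\zeta$.
\item[(b)] At a $\lambda$-point with equal ranks, $\beta_+(\zeta)-\beta_-(\zeta)=I(\zeta)J(\zeta)$, where $I(\zeta)=I+J^*\zeta$ is a vector and $J(\zeta)=J-I^*\zeta$.
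\item[(c)] At a $\lambda$-point, say $t=0$, with ranks $k$ and $k+m$, $m>0$, decompose the matrices on the larger side according to $\C^k\oplus\C^m$. The upper left blocks are analytic, and that of $\beta(\zeta)$ matches the smaller side. The off-diagonal blocks are $|t|^{(m-1)/2}$ times analytic. The lower right blocks are analytic except for the poles $\beta\sim\rho_+/t$, $X\sim\rho_0/t$.
\end{enumerate}
In (c), $\rho_+$, $\rho_0$, $\rho_-=\rho_+^*$ are the standard matrices of the irreducible representation of $\mathfrak{sl}_2$ on $\C^m$, with $[\rho_0,\rho_\pm]=\pm\rho_\pm$ and $[\rho_+,\rho_-]=2\rho_0$. We denote the highest and lowest weight basis vectors by $\sv_+$ and $\sv_-$. Translation by $L$ is required to add $c(\zeta)$ to $\beta(\zeta)$ and to preserve $T_0,A,B,I,J$.

Gauge transformations are periodic, may jump at edges, and match at $\lambda$-points, where they are trivial on $\C^m$. We denote by $\M$ the moduli space of solutions with trivial stabiliser. Its $L^2$-metric is hyperk\"ahler. Put
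\[
\Theta_0=\tfrac12\sum\tr(I\,dJ-J\,dI)+\tfrac12\sum\tr(A\,dB-B\,dA).
\]
Such sums and integrals are always taken over the period $(\mu_1,\mu_{r+1}]$. The complex-symplectic form for the complex structure $I_\zeta$ is
\begin{equation}\label{Omega}
\Omega(\zeta)=\int\tr d\beta(\zeta)\wedge d\alpha(\zeta)+d\Theta_0(\zeta)=\Omega+2\ii\omega\zeta+\bar\Omega\zeta^2,
\end{equation}
where $\omega$ is the K\"ahler form of $I_0$. A K\"ahler potential is a function $K$ with $\omega=\frac\ii2\partial\bar\partial K$. Since $\bc$ is arbitrary, the choice of $I_0$ is no restriction.

\subsection{Complex structures}
Let now $\bc\in\C^{n+1}$. A \emph{Nahm complex} assigns to each interval a matrix $\beta'$ at its left end, an invertible matrix $g$, and the matrix $\beta''=g\beta'g^{-1}$ at its right end. It includes matrices $A,B,I,J$ satisfying the equations in (a) and (b) with $\zeta$ omitted. In case (c), if $\beta$ is the matrix on the smaller side, then the one on the larger side is
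\begin{equation}\label{normal}
\begin{pmatrix}\beta&a\sv_+^*\\ \sv_-b&W\end{pmatrix},\qquad W\in\pm\rho_++\C[\rho_-],
\end{equation}
where $a$ is a vector, $b$ is a covector, and the sign is that of the larger side. We extend these data from one period to $\R$ periodically, except that translation by $L$ adds $c$ to each $\beta$. The gauge group has a factor $GL(k_-)\times GL(k_+)$ for each edge and $GL(\min k_\pm)$ for each $\lambda$-point in a period. Let $\Y$ be the variety of Nahm complexes with finite stabiliser, with $\bc$ allowed to vary, and set
\[
\Theta=-\sum\tr(\beta'g^{-1}dg)+\Theta_0 .
\]

We use the known description of $\M$ as a complex-symplectic quotient (\cite{Don,Hur,B1} and \cite[Theorem~2.1 and Section~3]{NT}) in the following form. The map $\bc\colon\Y\to\C^{n+1}$ is a submersion, and on each fibre $\Y_\bc$ the kernel of $d\Theta$ is the tangent space to the gauge orbits. A bow solution $x$ and $\zeta\in\C$ determine $y(x,\zeta)\in\Y_{\bc(\zeta)}$, with $g$ the parallel transport of $\partial_t+\alpha(\zeta)$. This map identifies the twistor space over $\C$ locally with the family of quotients of the $\Y_{\bc(\zeta)}$. At a pole, $g$ and \eqref{normal} refer to the parallel frame
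\begin{equation}\label{frame}
\Psi=e^{-\zeta\rho_-}h(t)|t|^{-\rho_0},\qquad h(0)=1,
\end{equation}
where the diagonal blocks of $h$ are analytic and the others are $|t|^{(m+1)/2}$ times analytic. This is Hurtubise's frame \cite{Hur}, with two adjustments. Conjugation by $e^{\zeta\rho_-}$ makes the residues independent of $\zeta$, and a constant lower unipotent matrix takes his companion matrix to the form $W$. The frame is constructed by the Frobenius method, so it depends smoothly on $x$ and holomorphically on $\zeta$.

We need $\Theta$ also in the direction of $\zeta$. Let $\int_\epsilon$ be the integral with $\epsilon$-neighbourhoods of the poles removed.

\begin{Lemma}\label{pullback}
For a local family of solutions with $T_0=0$ near the poles,
\[
y^*\Theta=\lim_{\epsilon\to0}\Bigl(\int_\epsilon\tr\beta(\zeta)\,d\alpha(\zeta)+\frac C\epsilon\,d\zeta\Bigr)+\Theta_0(\zeta),
\]
where $d$ acts on $(x,\zeta)$, $C$ depends only on the ranks, and the limit holds with all derivatives.
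\end{Lemma}

\begin{proof}
For a parallel frame $\Psi$ we have $\tr\beta\,d\alpha=-\partial_t\tr(\beta\,d\Psi\,\Psi^{-1})$. It is therefore enough to compute $\tr(\beta\,d\Psi\,\Psi^{-1})$ for the frame \eqref{frame} with $m\ge2$.

The constant terms $T_j^0$ of the lower right blocks of $T_1,T_2,T_3$ are scalar. Indeed, if $R_j$ are the residues, Nahm's equations at order $t^{-1}$ give $\sum\epsilon_{ijk}[R_j,T_k^0]=0$. On the spin $s\ge1$ part of $\mathfrak{gl}_m$, this operator has eigenvalues proportional to $s$, $-1$, $-s-1$, so it is invertible.

Put $\hat\beta=e^{\zeta\rho_-}\beta(\zeta)e^{-\zeta\rho_-}$ and let $1+h_1t+\cdots$ be the lower right block of $h$. By \eqref{normal}, the constant term of this block of $\hat\beta$ is $[h_1,\rho_+]$ plus a scalar. Hence $[h_1,\rho_+]=0$, and so $\tr\rho_+h_1=0$. Thus
\[
\tr(\beta\,d\Psi\,\Psi^{-1})=-\tr(\rho_-\hat\beta)\,d\zeta+\tr(\hat\beta\,dh\,h^{-1})=-t^{-1}\tr(\rho_-\rho_+)\,d\zeta+O(t).\qedhere
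\]
\end{proof}

\section{Factorisation of characteristic polynomials}

Each side of a $\lambda$-point carries a vector $a$ and a covector $b$. They are $I,J$ if the ranks are equal. Otherwise they are as in \eqref{normal} on the smaller side, and $\sv_-,\sv_+^*$ on the larger side. If $\beta,a,b$ belong to one side and $\beta^o$ to the other, then
\begin{equation}\label{schur}
\frac{\det(\eta-\beta^o)}{\det(\eta-\beta)}=\text{polynomial}+\kappa\,b(\eta-\beta)^{-1}a
\end{equation}
for a constant $\kappa\ne0$. This follows by taking Schur complements, since $\sv_+^*(\eta-W)^{-1}\sv_-$ is a nonzero constant divided by $\det(\eta-W)$. Moreover,
\begin{equation}\label{common}
\text{the eigenvectors annihilated by $b$ are the same on the two sides.}
\end{equation}
This is clear for equal ranks. If an eigenvector of \eqref{normal} is annihilated by $\sv_+^*$, the rows of $W$ show successively that its $\C^m$-part vanishes, and \eqref{common} follows. The same statement holds for eigencovectors and $a$.

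Define $\nu_e(t)$ to be $0$ unless $m_e(t-p_e)>0$, in which case
\[
\nu_e(t)=\max\bigl(0,\ |m_e|-\#\{\lambda\text{-points between $p_e$ and $t$}\}\bigr).
\]
The function $k(t)-\sum_{e}\nu_e(t)$, summed over all edges in $\R$, is constant on the $i$-th segment. We denote its value by $N_i$ and put $N=N_1+\dots+N_r$. The multiplicities $\nu_e$ are those suggested by the brane creation rule of Hanany and Witten \cite{HW} (cf.\ \cite[Section~7]{NT}). We call $\bc\in\C^{n+1}$ \emph{nonresonant} if $c\ne0$ and the $c_e$, for all edges in $\R$, are distinct.

\begin{Proposition}\label{factor}
On $\Y$ there are monic polynomials $P_i$ of degree $N_i$ such that, on the $i$-th segment,
\[
\det(\eta-\beta(t))=P_i(\eta)\prod_e(\eta-c_e)^{\nu_e(t)},\qquad \dim\Ker(\beta(t)-c_e)\ge\nu_e(t).
\]
If $\bc$ is nonresonant, then on a dense subset of $\Y_\bc$ the roots of each $P_iP_{i+1}$ are simple and different from all $c_e$.
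\end{Proposition}

\begin{proof}
The first assertion is a closed condition, so we may assume that $\bc$ is nonresonant. Call $y\in\Y_\bc$ general if every coincidence among the eigenvalues of the $\beta(t)$ and the numbers $c_e$ which holds at $y$ persists near $y$. Such points are dense. Fix one, and fix $z\in\C$. Let $\Pi(t)$ be the spectral projector of $\beta(t)$ for $z$, with image $V(t)$ of dimension $R(t)$. Since $c\ne0$, the function $R$ has compact support.

For $\phi$ holomorphic near the spectrum, the Hamiltonian vector field of $\tr\phi(\beta')$ on an interval is $\delta g=g\phi'(\beta')$, with all other data fixed. Let $H$ be a sum of such functions, with each $\phi$ vanishing near the eigenvalues other than $z$. If $dH=0$ at $y$, its vector field is an infinitesimal gauge transformation $\xi$. Then $\xi$ commutes with the $\beta$'s and preserves the data at marked points. The endomorphism $\xi\Pi$ is transported by $g$, except that it jumps by $\phi'(\beta)$ on the chosen intervals. The translates of these jumps do not affect $\xi\Pi$, because $c\ne0$.

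At a $\lambda$-point we have $\xi a=0=b\xi$. Hence $\xi\Pi$ is the same on both sides, up to extension by zero, and so is $\xi\Pi(\beta-z)$. At an edge with $c_e\ne z$, both are intertwined by the isomorphism $A\colon V_-\to V_+$. We add one observation.

\smallskip
$(*)$ \emph{If $V_-=V_+\ne0$ at a $\lambda$-point, and $\Pi a=0=b\Pi$ on both sides, then there are points arbitrarily near $y$ with the same spectra and $\Pi a\ne0$.}
\smallskip

To see this, add a small vector of $V$ to $a$ on the smaller side (or to $I$). The matrix on the other side changes by a map $\Ker\Pi\to V$. It stays in its conjugacy class, so the change can be absorbed in the adjacent $g$. The new points are again general.

Suppose first that $z$ is not one of the $c_e$. Take $H=\tr\Pi(\beta-z)^2$ on one interval. The eigenvalue does not split near $y$, so $dH=0$ at $y$. Now $\xi\Pi$ vanishes near $\pm\infty$, and hence at both ends of this interval. Therefore $\Pi(\beta-z)=0$. Next, if $R_\pm>0$ on both sides of a $\lambda$-point, then
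\[
H=R_-^{-1}\tr\Pi\beta_--R_+^{-1}\tr\Pi\beta_+
\]
vanishes near $y$, and $\xi\Pi=\Pi/R_\pm$ on the two sides. This forces $V_-=V_+$ and $\Pi a=0=b\Pi$. The same argument applies at the points given by $(*)$, which is a contradiction. Thus $z$ does not occur on adjacent segments. The pole of \eqref{schur} at $z$ is at most simple, so $R\le1$.

Suppose now that $z=c_e$. Then $H=\tr\Pi\beta$ is locally constant, for any interval $\iota$. The corresponding $\xi\Pi$ has rank $R(\iota)$ between $p_e$ and $\iota$, and vanishes on the opposite side of $p_e$. It follows that $R$ is nonincreasing away from $p_e$. It also follows that $\xi\Pi$ annihilates $A$ and $B$ at $p_e$. Hence $\xi\Pi(\beta-c_e)=0$ there, and consequently $\Pi(\beta-c_e)=0$ on $\iota$.

Taking $\iota$ adjacent to $p_e$ gives $\Pi A=0=B\Pi$. If both $V_\pm$ were nonzero at $p_e$, we could add to $A$ a small map $V_-\to V_+$ without changing $AB$ or $BA$, and obtain a general point with $\Pi A\ne0$. Therefore $R=0$ on one side of $p_e$, and $R=|m_e|$ on the side of larger rank. At each further $\lambda$-point $R$ drops by at most one, by \eqref{schur}. If it were positive and did not drop, then choosing $\iota$ just beyond this point would make $\xi\Pi$ invertible on both $V_\pm$, and $(*)$ would again give a contradiction. Thus $R=\nu_e$.
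\end{proof}

Note that $P_{i+r}(\eta)=P_i(\eta-c)$. Let $\Y'\subset\Y$ be the dense open set on which, for every $i$, the roots of $P_iP_{i+1}$ and the $c_e$ occurring on these two segments (as edges or with $\nu_e>0$) are all distinct. On $\Y'$ every $\beta$ is diagonalisable, and the multiplicities of each eigenvalue on the two sides of a $\lambda$-point differ by exactly one. By \eqref{schur} and \eqref{common},
\begin{equation}\label{rich}
\begin{aligned}
&b\Pi a\ne0,\quad V=\C\Pi a\oplus V^o&&\text{on the side of higher multiplicity},\\
&\Pi a=0,\quad b\Pi=0&&\text{on the side of lower multiplicity},
\end{aligned}
\end{equation}
where $V^o=V\cap\Ker b$ is the eigenspace on the side of lower multiplicity.

Let $\beta,a,b$ be the data at the left end of the $i$-th segment and $a',b'$ those at its right end. Let $U$ be the composition of the maps $g$ and $A$ along the segment, and $\tilde U$ that of the maps $g^{-1}$ and $B$ in the opposite direction. Put
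\[
s_i(\eta)=P_i(\eta)\,b'U(\eta-\beta)^{-1}a,\qquad \tilde s_i(\eta)=P_i(\eta)\,b(\eta-\beta)^{-1}\tilde Ua',
\]
and let $Q_i=\prod(\eta-c_e)$, the product being over the edges $p_e$ which lie in segment number $i-m_e$.

\begin{Proposition}
The functions $s_i$ and $\tilde s_i$ are polynomials in $\eta$, and for a constant $\kappa_i\ne0$
\begin{equation}\label{relation}
s_i\tilde s_i\equiv\kappa_iP_{i-1}P_{i+1}Q_i\pmod{P_i}.
\end{equation}
\end{Proposition}

\begin{proof}
It suffices to work on $\Y'$. For each eigenvalue $c_e$, the second line of \eqref{rich} holds at one end of the segment, so there is no pole at $c_e$. At a root $z$ of $P_i$ the projector has rank one, and so
\[
s_i(z)\tilde s_i(z)=P_i'(z)^2(b\Pi a)(b'\Pi a')\prod_{\mu_i<p_e<\mu_{i+1}}(z-c_e).
\]
By \eqref{schur}, this is a constant times $P_{i-1}(z)P_{i+1}(z)$ times powers of the $z-c_e$. The exponent is
\[
\nu_e(\mu_i-)-\nu_e(\mu_i+)+\nu_e(\mu_{i+1}+)-\nu_e(\mu_{i+1}-),
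\]
plus $1$ if $p_e$ lies in the $i$-th segment. It equals $1$ if $p_e$ lies in segment $i-m_e$, and $0$ otherwise.
\end{proof}

\section{Darboux coordinates}

Let $z_1,\dots,z_N$ be the roots of $P_1,\dots,P_r$. If $z_j$ is a root of $P_i$, put
\[
f_j=\tilde s_i(z_j)/s_i(z_j),\qquad u_j=\tfrac12\log f_j .
\]
Coordinates of this kind are known for monopoles \cite{B1} and for bows with all $m_e=0$ \cite[Section~6]{NT}. We need them for all ranks, together with an identity for the $1$-form $\Theta$ with variable $\bc$. Let $\mathcal E=\{1,\dots,n,*\}$ and $c_*=c$.

\begin{Proposition}\label{liouville}
There are rational functions $\chi_e$ on $\Y$, given by \eqref{chi} below, such that
\begin{equation}\label{theta}
\Theta=\sum_{j=1}^Nz_j\,du_j+\frac12\sum_{e\in\mathcal E}c_e\,d\log\chi_e .
\end{equation}
\end{Proposition}

\begin{proof}
On $\Y'$ we construct, at each end of each interval, a nondegenerate symmetric bilinear form $q$ for which the eigenspaces of $\beta$ are orthogonal. We use three rules.
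\begin{itemize}
\item Along an interval, transport $q$ by $g$.
\item Across an edge, transport it by $q_+(Ax,x')=q_-(x,Bx')$.
\item At a $\lambda$-point, extend it from $V^o$ to $V$ by making the sum in \eqref{rich} orthogonal, with $q(\Pi a,\Pi a)=b\Pi a$.
\end{itemize}
For the eigenvalue $c_e$, start at the far end of the support of $\nu_e$ and move towards $p_e$. For $z_j$, start at the left end of its segment and move to the right, but at the right end define $q$ afresh by the third rule. The transported form and the new one take on the pair $(U\Pi a,\Pi a')$ the values $b\Pi\tilde Ua'$ and $b'U\Pi a$. Their ratio is therefore $f_j$.

By construction, $A$ and $B$ are adjoint at each edge, and $q(a,\cdot)=b$ on both sides of each $\lambda$-point. We claim that the forms on the two sides of a $\lambda$-point are $q$ and $q\oplus q_0$. Here $q_0$ is the antidiagonal form on $\C^m$, for which $\rho_\pm$ are symmetric and $q_0(\sv_-,\cdot)=\sv_+^*$; it is absent if the ranks are equal. Indeed, $q\oplus q_0$ makes the matrix on the other side symmetric, takes $a$ to $b$ there, and is correct on the eigenvectors in $\Ker b$. By \eqref{rich}, these properties determine the form.

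Choose locally $q$-orthonormal eigenframes $G$, compatible with the transport. On an interval we then have $g=G''DG'^{-1}$. Here $D=1$, except on the last interval of a segment, where $D$ is diagonal with entries $e^{-u_j}$ and $1$. Substitution gives
\[
\Theta=\sum z_j\,du_j-c\,d\log\det G(\mu_1+)+\sum\vartheta,
\]
where each marked point in the period contributes
\[
\vartheta=\tr(\beta_+dG_+G_+^{-1})-\tr(\beta_-dG_-G_-^{-1})+\text{its term in }\Theta_0 .
\]
At a $\lambda$-point, $\vartheta$ is invariant under variable gauge transformations, so we may take $G=1$ on the smaller side. Then $J=I^T$ in case (b), and the term in $\Theta_0$ vanishes. On the other side $q$ is constant, $dG\,G^{-1}$ is skew, and $\beta$ is symmetric. Hence $\vartheta=0$. At an edge, $A=G_+\hat AG_-^{-1}$ and $B=G_-\hat A^TG_+^{-1}$ for some $\hat A$, which gives $\vartheta=c_e\,d\log(\det G_+/\det G_-)$. Since $\det q=(\det G)^{-2}$, we obtain \eqref{theta} with
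\begin{equation}\label{chi}
\chi_e=\frac{\det q(p_e-)}{\det q(p_e+)},\qquad \chi_*=\det q(\mu_1+).
\end{equation}
In particular, $\chi_e=\det A/\det B$ when $m_e=0$.
\end{proof}

To see how the roots can collide, we count orders of vanishing. Suppose that, on a complex manifold of dimension $2N+1$ mapping to $\Y$, with a holomorphic function $\tau$, the form
\begin{equation}\label{volume}
d\tau\wedge dz_1\wedge\dots\wedge dz_N\wedge du_1\wedge\dots\wedge du_N
\end{equation}
extends holomorphically without zeros. Near a general point of a hypersurface, choose coordinates $(\mathsf t,\mathsf y)$ in which it is given by $\mathsf t=0$. The $z_j$ are Puiseux series in $\mathsf t$, and each $f_j$ is a power of $\mathsf t$ times an invertible Puiseux series. In the coframe $d\mathsf t/\mathsf t,d\mathsf y$, all factors of \eqref{volume} are bounded, and their product vanishes to order exactly one. The differential of a function of order $\varrho>0$ also has order $\varrho$ in this coframe. We conclude that
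\begin{equation}\label{count}
\text{the orders of the factors in \eqref{volume} add up to at most $1$.}
\end{equation}
This remains true after constant linear changes of the $z_j$ and of the $u_j$, and after subtracting functions of $\tau$ from the $z_j$.

Let $\Y^\circ\subset\Y$ be the set on which the roots of each $P_i$ are simple and are not roots of $P_{i-1}P_{i+1}Q_i$. For $r=1$ we allow a root $z_j$ to equal its own translates $z_j\pm c$. The complement of $\Y^\circ$ is a hypersurface.

\begin{Proposition}\label{darboux}
The $f_j$ are holomorphic and nonzero on $\Y^\circ$. For every $\bc$, the set $\Y^\circ\cap\Y_\bc$ is dense in $\Y_\bc$, and $(z_j,u_j)$ are local Darboux coordinates on its quotient. The divisor of each $\chi_e$ on $\Y^\circ$ lies over affine hyperplanes of $\C^{n+1}$.
\end{Proposition}

\begin{proof}
If $\bc$ is nonresonant, then $d\Theta=\sum dz_j\wedge du_j$ on $\Y'\cap\Y_\bc$. The Hamiltonian flow of $z_j$ translates $u_j$ and fixes the other coordinates. Hence the $2N$ differentials are independent, and the quotient has dimension $2N$.

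For an arbitrary $\bc$, take a generic line $\bc+\tau\bc_1$ and a local slice to the gauge orbits over it. The form \eqref{volume} is a constant multiple of $d\tau\wedge(d\Theta)^N$, so it has no zeros. Along $\tau=0$ the factor $d\tau$ already has order one. Thus the $dz_j$ are generically independent on $\Y_\bc$, which proves the density.

Since $d\Theta$ is holomorphic, its residue along any hypersurface $D\subset\Y^\circ$ vanishes:
\begin{equation}\label{residue}
\sum\ord_D(f_j)\,dz_j+\sum\ord_D(\chi_e)\,dc_e=0\quad\text{on }D .
\end{equation}
By \eqref{relation}, $\ord_Df_j$ can be nonzero only if $r=1$ and $c=0$ on $D$. In that case it vanishes by \eqref{residue} and the independence of the $dz_j$ on the fibres. So the $f_j$ are holomorphic and nonzero, and the formula for $d\Theta$ on the fibres holds throughout $\Y^\circ$ by continuity. The last assertion now follows from \eqref{residue}.
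\end{proof}

\begin{Remark}\label{normalise}
Near a component of a resonant fibre of $\Y^\circ$, we divide $\chi_e$ by powers of the equations of these hyperplanes, so that it becomes holomorphic and nonzero. This changes \eqref{theta} only by a holomorphic $1$-form pulled back from $\C^{n+1}$.
\end{Remark}

\section{K\"ahler potentials}

\subsection{Spectral curves}
For $x\in\M$, the polynomials $P_i$ of $y(x,\zeta)$ define real spectral curves $S_i$ of degree $N_i$, and $S_{i+r}$ is the translate of $S_i$ by $c(\zeta)$. Let $\M^\circ=\{x:y(x,0)\in\Y^\circ\}$. By Proposition~\ref{darboux}, it is the complement of an $I_0$-complex hypersurface. For $x\in\M^\circ$, the ratio $f=\tilde s_i/s_i$ is a meromorphic function on the part of $S_i$ over $\C$, $i=1,\dots,r$. Near $\zeta=0$ we expand the sheets of the curves, and $u=\frac12\log f$ on them, as
\[
\eta_j(\zeta)=z_j+v_j\zeta+\cdots,\qquad u_j(\zeta)=u_j+u_j'\zeta+\cdots .
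\]
Lemma~\ref{pullback} and Proposition~\ref{darboux} give $\Omega(\zeta)=\sum d\eta_j(\zeta)\wedge du_j(\zeta)$. Comparing with \eqref{Omega}, we get
\begin{equation}\label{lambda}
2\ii\omega=d\lambda,\qquad \lambda=\sum(v_j\,du_j-u_j'\,dz_j).
\end{equation}

\begin{Proposition}\label{reality}
On $S_i$ we have $ff^\dagger=\pm e^{2\ell_i\eta/\zeta}$.
\end{Proposition}

\begin{proof}
Omitting the argument $\zeta$, we have
\[
\beta^\dagger=-\beta/\zeta^2,\qquad \alpha^\dagger=\beta/\zeta-\alpha,\qquad J^\dagger=I/\zeta,\qquad B^\dagger=A/\zeta .
\]
Place one end of the segment at $t=0$, and extend its $a$ and $b$ to parallel sections. We claim that
\begin{equation}\label{ab}
e^{-t\beta/\zeta}\,b(t)^\dagger=\pm\zeta^{-d}a(t)
\end{equation}
for an integer $d$. Both sides are parallel, so it suffices to compare them as $t\to0$. For equal ranks, $d=1$. For unequal ranks we use the identities
\[
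e^{-\rho(\zeta)/\zeta}\sv_+=\zeta^{m-1}\sv_-,\qquad e^{-\rho_+/\zeta}\sv_-=(-\zeta)^{1-m}e^{-\zeta\rho_-}\sv_+,
\]
where $\rho(\zeta)=\rho_++2\rho_0\zeta-\rho_-\zeta^2$. They are immediate for $m=2$, and follow in general by taking symmetric powers.

On the larger side, $a(t)\sim|t|^{(m-1)/2}\sv_-$ and $b(t)\sim|t|^{(m-1)/2}\sv_+^*$, and a parallel section of this order is determined by its leading term. The first identity gives \eqref{ab} with $d=1-m$. For the smaller side, let $Y_{12}$, $Y_{21}$ be the leading coefficients of the off-diagonal blocks of $\beta(\zeta)$. From \eqref{normal} and \eqref{frame} we find $a=Y_{12}e^{-\zeta\rho_-}\sv_+$ and $b=\sv_-^*e^{\zeta\rho_-}Y_{21}$. As $Y_{21}^\dagger=-Y_{12}/\zeta^2$, the second identity gives \eqref{ab} with $d=1+m$.

Replacing $a,b$ by $Aa,bB$ at an edge preserves \eqref{ab} and raises $d$ by one. Applying \eqref{ab} and its conjugate to both ends of the segment, we obtain
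\[
s_i^\dagger=\pm\zeta^{-d'}e^{-\ell_i\eta/\zeta}\,\tilde s_i,\qquad \tilde s_i^\dagger=\pm\zeta^{-d'}e^{\ell_i\eta/\zeta}\,s_i
\]
on $S_i$, with the same integer $d'$. The quotient of these is the assertion.
\end{proof}

Spectral data like the following are familiar from \cite{HM,CHu,BBC}, where their genericity is a hypothesis.

\begin{Proposition}\label{generic}
There is an open subset $\M^{\rm gen}\subset\M^\circ$, of full measure in $\M$, on which the following holds. The $S_i$ are smooth, and the divisor of $f$ on $S_i$ is
\begin{equation}\label{divisor}
D_{i+1}-D_i+\sum\Delta_e,
\end{equation}
the sum being over the factors of $Q_i$. The divisor $D_i$ is supported on $S_{i-1}\cap S_i$, the divisor $\Delta_e$ on $S_i\cap\{\eta=c_e(\zeta)\}$, and $D_{r+1}$ is the translate of $D_1$ by $c(\zeta)$. At the points of these divisors the curves are transverse and unramified over $\mathbb P^1$.
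\end{Proposition}

\begin{proof}
Let $\mathcal D$ be the hypersurface in the twistor space $\M\times\C$ on which $y(x,\zeta)\notin\Y^\circ$. By Proposition~\ref{darboux}, $\zeta$ is nonconstant on each component $D$ of $\mathcal D$. We apply \eqref{count}, with $\tau=\zeta$, at a general point of $D$.

The monodromy around $D$ splits the roots into cycles. A cycle of length $d$ is a series $\sum_\nu x_\nu(\mathsf y)\mathsf t^{\nu/d}$. A constant linear change replaces its $d$ roots by the subseries with $\nu$ in a fixed class modulo $d$. If $d>1$, the class of $1$ has order at most one, so $x_1\ne0$.

Suppose that on $D$ two roots from different cycles coincide, possibly after translation by $c$, or that a root equals some $c_e$. Then a linear combination of the means of the cycles, minus a function of $\zeta$, vanishes to a positive integral order. By \eqref{count}, this order is one, all cycles are trivial, and the remaining $N-1$ combinations of the $dz_j$ are independent on $D$ modulo $d\zeta$. In particular there is no second independent coincidence.

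The coincidence cannot be $z_j=z_l$ for two roots of the same $P_i$. For in that case $s_i$ and $\tilde s_i$ would be nonzero at this root, by \eqref{relation}, and $u_j-u_l$ would vanish on $D$ as well, contrary to \eqref{count}. If it is between roots $z_j$, $z_l$ of adjacent curves, then the residue of $\Omega(\zeta)$ along $D$ is a multiple of $(\ord_Df_j+\ord_Df_l)\,dz_j$. This must vanish modulo $d\zeta$, so $\ord_Df_j=-\ord_Df_l$. At roots which take part in no such coincidence, $f$ is holomorphic and nonzero by \eqref{relation}.

These descriptions, with nonzero leading coefficients, hold on an open subset $\mathcal D'$ of the smooth locus of $\mathcal D$. Its complement in $\mathcal D$ lies in countably many analytic sets of codimension two in the twistor space, and so projects to a null set in $\M$. Let $\M^{\rm gen}$ consist of those $x\in\M^\circ$ for which $\{x\}\times\C$ meets $\mathcal D$ only in $\mathcal D'$, and transversally. It has full measure by Sard's theorem. It is open because, by the reality of the curves, the intersections stay locally in a compact subset of $\C^*$. On such a line $\mathsf t$ is a local coordinate, and all assertions follow. If a point qualifies for several of the divisors, as happens when two $c_e$ are equal, we assign it to one of them.
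\end{proof}

\subsection{Generalised Legendre transform}
Fix $x\in\M^{\rm gen}$. By Proposition~\ref{reality}, $u-\ell_i\eta/\zeta$ is holomorphic over $\infty$. We can therefore choose a $1$-chain $\gamma_i$ on $S_i$, avoiding the points over $0$ and $\infty$, off which $u$ has a single-valued branch with $u_{\rm left}-u_{\rm right}=-\pi\ii$. For instance, remove the exponential singularities of $f$ with a cut-off function and take the preimage of a generic ray from $0$ to $\infty$. The boundary of $\gamma_i$ is minus the divisor \eqref{divisor}.

Let $\mathcal V$ be the real vector space of coefficients $w=(w^i_{ld})$ of $r$-tuples of real curves of degrees $N_i$. By transversality, the chains and the divisors extend continuously to all $w$ near $w(x)$. For a real quadratic $b=b_0+b_1\zeta-\bar b_0\zeta^2$ put
\[
\Lambda_b(\zeta)=b_1\log|\zeta|-\re(b_0/\zeta+\bar b_0\zeta),
\]
and extend $\Lambda_b$ additively to divisors. It is the real part of a primitive of $b(\zeta)\,d\zeta/\zeta^2$. Define
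\begin{equation}\label{F}
F(w)=\frac12\sum_{i=1}^r\Bigl(\re\int_{\gamma_i}\eta\,\frac{d\zeta}{\zeta^2}-\ell_i\Res_0^{S_i}\eta^2\frac{d\zeta}{\zeta^3}\Bigr)+\Lambda,\qquad
\Lambda=\frac12\Lambda_c(D_1)+\frac12\sum_e\Lambda_{c_e}(\Delta_e),
\end{equation}
where $e$ runs over the $n$ factors of $Q_1\cdots Q_r$.

\begin{Theorem}\label{main}
Let $\M$ be any bow variety as in Section~$1.1$, and let $x\in\M^{\rm gen}$. After adding suitable imaginary constants to the $u_j$, the following holds near $x$. The spectral curves of the point with coordinates $(z_j,u_j)$ form a nondegenerate critical point of
\begin{equation}\label{legendre}
w\longmapsto F(w)+2\re\sum u_jv_j(w)
\end{equation}
on the affine subspace of $\mathcal V$ with the given $z_j$. The critical value $K(z,u)$ is a K\"ahler potential for the metric of $\M$.
\end{Theorem}

For fixed $z_j$ the $v_j$ are linear in the $w^i_{l1}$, so $\sum u_jv_j=-\sum U^i_lw^i_{l1}$ for holomorphic coordinates $U^i_l$. The critical point equations are thus the usual ones of \cite{LR}. The derivatives of $F$ in the middle coefficients vanish, and $\partial F/\partial w^i_{l1}$ equals $U^i_l$, or $U_1^i+\bar U_1^i$ if $l=1$.

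\begin{proof}
As in \cite{B2}, we begin with a reciprocity law. Let $\varphi=-\varphi^\dagger$ be a meromorphic differential on $S_i$ with poles only over $0$ and $\infty$. The residue theorem on $S_i\setminus\gamma_i$ gives
\begin{equation}\label{cut}
\frac12\int_{\gamma_i}\varphi=-\Res_0u\varphi-\Res_\infty u\varphi .
\end{equation}
By Proposition~\ref{reality},
\begin{equation}\label{ureal}
u+u^\dagger=\ell_i\eta/\zeta+\ii\kappa,
\end{equation}
where $\kappa$ is real and locally constant off $\gamma_i\cup\sigma\gamma_i$. Substitute this over $\infty$. We have $\Res_\infty\psi^\dagger=\overline{\Res_0\psi}$, and the residues of $\eta\varphi/\zeta$ add up to zero. Hence
\begin{equation}\label{recip}
\frac12\re\int_{\gamma_i}\varphi-\ell_i\Res_0\frac\eta\zeta\varphi=-2\re\Res_0u\varphi .
\end{equation}
Here we have added $\ii\kappa_j/2$ to $u_j(\zeta)$, where $\kappa_j$ is the value of $\kappa$ at $\sigma(0,z_j)$. These are the constants in the statement.

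Let $\delta\in\mathcal V$. The variation of $\int_{\gamma_i}\eta\,d\zeta/\zeta^2$ is
\[
\int_{\gamma_i}\varphi_\delta-\sum_p\ord_p(f)\,\eta(p)\frac{\delta\zeta(p)}{\zeta(p)^2}.
\]
In the sum over $i$, the contributions of $D_2,\dots,D_r$ cancel. Those of $D_{r+1}-D_1$ and of the $\Delta_e$ are cancelled in $\delta F$ by $\delta\Lambda$. Therefore \eqref{recip} gives, at $w(x)$ and at the curves of all nearby points of $\M$,
\begin{equation}\label{dF}
\delta F=-2\re\sum(u_j\,\delta v_j+u_j'\,\delta z_j).
\end{equation}
So these curves are critical for \eqref{legendre}, and the critical value satisfies $dK=\lambda+\bar\lambda$. As $\lambda$ has type $(1,0)$, we get $\partial K=\lambda$, and \eqref{lambda} becomes $\omega=\frac\ii2\partial\bar\partial K$.

It remains to prove nondegeneracy. Let $\delta$ lie in the kernel of the Hessian of $F$ on the subspace $\mathcal V_0=\{\delta z_j=0\}$, and put $w_\tau=w(x)+\tau\delta$. We first deform $u$ along with the curves. On the $i$-th curve of $w_\tau$ there is a unique combination $\epsilon_\tau$ of the basic cocycles $\eta^l\zeta^{-d}$ for which the following Cousin problem is solvable: find $u_\tau$ with the same jumps and logarithmic singularities as $u$, such that $u_\tau-\ell_i\eta/\zeta-\epsilon_\tau$ is holomorphic over $\infty$. The solution is unique up to a constant and can be taken smooth in $\tau$, with $\epsilon_0=0$ and $u_0=u$.

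The jumps of $\kappa$ in \eqref{ureal} show that $\gamma_i+\sigma\gamma_i$ is a boundary, and this persists for small $\tau$. Hence $\int_{\gamma_i}\varphi_{\delta'}$ is real for every real variation $\delta'$ of the middle coefficients of $P_i$. Applying \eqref{cut} to $u_\tau$, we find
\[
-\Res_\infty\epsilon_\tau\varphi_{\delta'}=\delta'F(w_\tau)=O(\tau^2).
\]
By Serre duality, $\epsilon_\tau=O(\tau^2)$. The difference of the two sides of \eqref{ureal} for $u_\tau$ is then a $\dagger$-invariant meromorphic function with principal parts $O(\tau^2)$. After adjusting the real part of the free constant, \eqref{ureal} and hence \eqref{dF} hold at $w_\tau$ up to $O(\tau^2)$.

Write $\delta u=\partial_\tau u_\tau|_{\tau=0}$, at fixed $\zeta$. Since $\delta$ is in the kernel, $\re\sum\delta u_j\,\delta'v_j=0$ for all $\delta'\in\mathcal V_0$. On each curve the $\delta'v_j$ are arbitrary, except that their sum is real. So the $\delta u_j$ on each curve are equal and imaginary, and we use the imaginary part of the free constant to make them zero. Thus $\delta\eta_j(\zeta)$ and $\delta u_j(\zeta)$ vanish at $\zeta=0$.

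Now consider
\[
\psi(\zeta)=\sum_j\bigl(\delta\eta_j(\zeta)\,du_j(\zeta)-\delta u_j(\zeta)\,d\eta_j(\zeta)\bigr)\in T_x^*\M\otimes\C,
\]
the sum being over all sheets of $S_1,\dots,S_r$. We claim that $\psi$ is entire. Near a ramification point, it does not change if the variations of $u$ are taken at fixed $\eta$. It is then the sum over the sheets of a holomorphic function divided by $\partial_\eta P_i$, which is holomorphic. Near a point of $D_i$, the singular parts of $u$ on the two sheets are opposite multiples of $\log\Xi$, where $\Xi$ is the difference of the two values of $\eta$. They contribute a multiple of $\delta\Xi\,d\log\Xi-\delta\log\Xi\,d\Xi=0$. The same applies at $\Delta_e$, with $\Xi=\eta_j-c_e$.

Near $\infty$, substitute \eqref{ureal}. The terms with $\ell_i\eta/\zeta$ cancel. We have $d\eta=O(\zeta^2)$ and $du^\dagger=O(1)$, while the vanishing at $0$ gives $\delta\eta=O(\zeta)$ and $\delta u^\dagger=O(\zeta^{-1})$. Hence $\psi=O(\zeta)$. Since $\psi(0)=0$, we get $\psi=\zeta\psi_1$ for a fixed covector $\psi_1$.

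This covector has type $(1,0)$ for $I_\zeta$ for all small $\zeta\ne0$. The difference of two distinct complex structures $I_\zeta$ is invertible, so $\psi_1=0$. Finally, $d\eta_j(\zeta)$ and $du_j(\zeta)$ are independent for small $\zeta$. Thus $\delta\eta_j(\zeta)\equiv0$, that is, $\delta=0$.
\end{proof}

\begin{Remark}
For $n=1$, constant rank, and $c_1=0$, the sum over $i$ in \eqref{F} is the function of \cite[Section~3.3]{BBC}. The term $\Lambda_c(D_1)$, which is not written out there, accounts for the shift of $\eta$ where the contour passes between $S_r$ and $S_1$. In general, the $\gamma_i$ can be closed up along fixed lines, and $\Lambda$ is the contribution of the added paths. An edge enters \eqref{F} as if it had been moved across $m_e$ $\lambda$-points and had equal ranks on its two sides.
\end{Remark}

\subsection{The potential in closed form}
Define the renormalised energy of a bow solution by
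\[
E=\lim_{\epsilon\to0}\Bigl(\int_\epsilon\bigl(2|T_1|^2+|T_2|^2+|T_3|^2\bigr)-\frac{C'}\epsilon\Bigr)+\sum\bigl(|I|^2+|J|^2\bigr)+\sum\bigl(|A|^2+|B|^2\bigr),
\]
where $C'$ is the sum of $m(m^2-1)/3$ over the poles. There is no logarithmic divergence, because the residues are traceless and the constant terms $T_j^0$ are scalar. Thus $E$ is a smooth function on all of $\M$.

\begin{Theorem}\label{closed}
The potential of Theorem~$\ref{main}$ is
\begin{equation}\label{K1}
K=\frac12\sum_{i=1}^r\ell_i\Res_0^{S_i}\eta^2\frac{d\zeta}{\zeta^3}-2\re\sum_{j=1}^Nz_ju_j'+\Lambda .
\end{equation}
Up to a locally constant function, it also equals
\begin{equation}\label{K2}
E-\sum_{e\in\mathcal E}c_e'(0)\log|\chi_e|,
\end{equation}
where $\chi_e$ is evaluated at $y(x,0)$ and normalised as in Remark~$\ref{normalise}$. The function \eqref{K2} is a single-valued K\"ahler potential on all of $\M^\circ$, whatever the singularities of the spectral curves. If $\bc'(0)=0$, it is a K\"ahler potential on all of $\M$.
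\end{Theorem}

\begin{proof}
Apply \eqref{recip} to $\varphi=\eta\,d\zeta/\zeta^2$, for which the residue of $u\varphi$ at $(0,z_j)$ is $u_jv_j+u_j'z_j$. Substituting the result into \eqref{legendre} gives \eqref{K1}.

Next, contract $d(y^*\Theta)$ with $\partial/\partial\zeta$ at $\zeta=0$. By Lemma~\ref{pullback}, the result is
\[
\int\tr\bigl(2X\,d(T_0+X)+\beta^*d\beta\bigr)+\sum\tr(I^*dI+J^*dJ)+\sum\tr(A^*dA+B^*dB).
\]
Twice its real part is $dE$, since $\tr X\,dT_0$ is imaginary. By \eqref{theta}, the same contraction on $\M^\circ$ is $\lambda+\frac12\sum c_e'(0)\,d\log\chi_e$. The correction in Remark~\ref{normalise} does not contribute, because it pulls back to a holomorphic $1$-form in $\zeta$ alone. Hence the differential of \eqref{K2} is $\lambda+\bar\lambda$ throughout $\M^\circ$. It agrees with $dK$ on $\M^{\rm gen}$, and \eqref{K2} is a potential by \eqref{lambda}. It is single-valued because $|\chi_e|$ is invariant under unitary gauge transformations. If $\bc'(0)=0$, it equals $E$, and $\omega=\frac\ii2\partial\bar\partial E$ holds on $\M$ by continuity.
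\end{proof}

\begin{Remark}
A potential of the shape \eqref{K2} is what one expects of a K\"ahler quotient (cf.\ \cite{HKLR}). The point is that it coincides with the Legendre transform of $F$, and so continues that function across the locus where the curves degenerate. The condition $\bc'(0)=0$ says that $c_1,\dots,c_n,c$, viewed as vectors in $\R^3$, are orthogonal to the axis of $I_0$. For $n\le1$, and in particular for all the spaces in \cite{BBC}, there is always a complex structure with this property.
\end{Remark}

\end{document}
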